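\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PX}{\mathcal{P}(X)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Weak KAM operators as envelopes of subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowles and Ghoussoub attached to every weak$^*$-continuous \emph{linear transfer} a \emph{weak KAM operator}, a \emph{Peierls barrier} and, in the two-sided case, a pair of conjugate weak KAM solutions. We give a short self-contained proof of their theorem. The weak KAM operator sends a function to the infimum of the subsolutions that dominate one of its iterates, and all the assertions are read off from this formula. Envelopes also yield their two existence theorems for power bounded Kantorovich operators.
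\end{abstract}

\tableofcontents

\section{Introduction}

Kantorovich operators were introduced by Bowles and Ghoussoub \cite{BG1,BG2} as a common framework for Markov operators, Bellman operators and the Lax--Oleinik operators of Fathi's weak KAM theory \cite{F}. Their ergodic theory, developed in \cite{BG}, extends the work of Bernard and Buffoni \cite{BB1,BB2} on iterated optimal transports. The purpose of this note is to simplify the proof of its central result.

Throughout, $(X,d)$ is a compact metric space, $\PX$ is the set of its probability measures with the weak$^*$ topology, and $\mu(g)$ stands for $\int_X g\,d\mu$. A {\bf Kantorovich operator on $C(X)$} is a monotone convex map $R:C(X)\to C(X)$ such that $R(g+a)=Rg+a$ for $a\in\R$. Such a map is $1$-Lipschitz for the uniform norm, so the semi-continuity axiom of \cite{BG} holds automatically.

\begin{definition}
Let $\T:\PX\times\PX\to\R\cup\{+\infty\}$ be proper, bounded below, convex and lower semi-continuous. It is a {\bf backward linear transfer} with operator $T=T^-$ if
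\begin{equation}\label{back}
\sup_{\nu\in\PX}\{\nu(g)-\T(\mu,\nu)\}=\mu(Tg)\qquad\text{for all }\mu\in\PX,\ g\in C(X),
\end{equation}
and a {\bf forward linear transfer} with operator $T^+$ if
\begin{equation}\label{forw}
\inf_{\mu\in\PX}\{\mu(f)+\T(\mu,\nu)\}=\nu(T^+f)\qquad\text{for all }\nu\in\PX,\ f\in C(X).
\end{equation}
Its {\bf Mather constant} is $c=\min_\mu\T(\mu,\mu)$, and the minimizers are its {\bf minimal measures}.
\end{definition}

For example, the optimal transport with a continuous cost $A$ is both backward and forward, with $Tg(x)=\max_y\{g(y)-A(x,y)\}$. Transfers are composed by the rule
\[
\T\star\T'(\mu,\nu)=\inf_{\sigma\in\PX}\{\T(\mu,\sigma)+\T'(\sigma,\nu)\},
\]
and $\T_n$ is the $n$-th power of $\T$ for $\star$. It is convenient to normalize $T$ by setting
\[
Sg:=Tg+c .
\]
A function $u\in C(X)$ is a {\bf subsolution} if $Su\le u$, and a {\bf (backward weak KAM) solution} if $Su=u$. A {\bf weak KAM operator} for $T$ is an idempotent Kantorovich operator that commutes with $T$ and whose values are solutions.

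Here is the main theorem of \cite[Section 5]{BG}; earlier versions are in \cite{BG1,BG2}. As in \cite{BG}, a continuous transfer is one that is finite and continuous on $\PX\times\PX$.

\begin{theorem}[Bowles--Ghoussoub]\label{main}
Let $\T$ be a weak$^*$-continuous backward linear transfer. Then $T$ has a weak KAM operator $T_\infty=T_\infty^-:C(X)\to C(X)$, whose backward linear transfer $\T_\infty$ (the {\bf Peierls barrier}) has the following properties.
\begin{enumerate}
\item $(\T_n-nc)\star\T_\infty=\T_\infty=\T_\infty\star(\T_n-nc)$ for all $n\ge1$.
\item For all $\mu,\nu\in\PX$,
\[
\sup_{g\in C(X)}\int_X T_\infty g\,d(\nu-\mu)\ \le\ \T_\infty(\mu,\nu)\ \le\ \liminf_{n\to\infty}\,(\T_n(\mu,\nu)-nc).
\]
\item Every minimal measure lies in $\A:=\{\sigma;\ \T_\infty(\sigma,\sigma)=0\}$. A measure $\mu$ is minimal if and only if $(\mu,\mu)$ lies in $\D:=\{(\mu,\nu);\ \T(\mu,\nu)+\T_\infty(\nu,\mu)=c\}$.
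\item If $\T$ is also a forward linear transfer, then so is $\T_\infty$. Writing $T_\infty^+$ for its forward operator, there are $\psi_0,\psi_1\in C(X)$ such that
\[
\psi_0=T_\infty^-\psi_1,\qquad \psi_1=T_\infty^+\psi_0,\qquad T^-\psi_0+c=\psi_0,\qquad T^+\psi_1-c=\psi_1,
\]
and $\mu(\psi_0)=\mu(\psi_1)$ for all $\mu\in\A$.
\end{enumerate}
\end{theorem}

The proof in \cite{BG} identifies $c$ with the growth rate of $\T_n$, and bounds $\T_n-nc$ by a subadditivity argument from \cite{BB2}. It then constructs $T_\infty g$ by two successive limits, first $\bar g=\limsup_nS^ng$ and then $\lim_nS^n\bar g$. For item 4 it relies on a theory of idempotent transfers, which comprises a factorization through $\A$ and a sandwich theorem for Lipschitz functionals on $\A$. We replace these steps by the formula
\begin{equation}\label{formula}
T_\infty g:=\inf\,\U(g),\qquad \U(g):=\{u\in C(X);\ Su\le u\ \text{ and }\ S^ng\le u\ \text{ for some }n\ge0\},
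\end{equation}
where the infimum is pointwise. The set $\U(g)$ depends only on the tail of the orbit of $g$, which gives $T_\infty S=T_\infty$. It is stable under $S$ and under minima, which gives $ST_\infty=T_\infty$. Item 4 follows by comparing \eqref{formula} with its mirror image. The only outside tools are the Fenchel--Moreau, Arzel\`a--Ascoli and minimax theorems.

Taking an infimum of subsolutions is the classical idea behind Perron's method, the r\'eduite, and the Knaster--Tarski theorem \cite{Ta}. The closest use of it that we know is in \cite[Section 5]{BG}, where an envelope of $g$ itself is formed and then iterated, notably when $c=\inf\T$. In finite dimensions, order-preserving projectors onto fixed point sets are built by iteration in \cite{AG,AGG}. The minimax formula \eqref{minimax} below appears in \cite[Section 3]{BG}, the equivalence \eqref{adj} restates the inequalities $T^+T^-g\ge g$ and $T^-T^+f\le f$ of \cite[Section 4]{BG}, and producing a critical subsolution by compactness is standard in weak KAM theory \cite{F,Z}. Everything we use from these sources is proved again here. Weak KAM operators are also treated in a forthcoming monograph of Ghoussoub. The preprint \cite{G} contains only its front matter, so we have not compared our proof with those of the book.

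Section 2 recalls the duality between operators and transfers. Section 3 shows that \eqref{formula} is a weak KAM operator, and Section 4 completes the proof of Theorem \ref{main}. Section 5, which is not needed for that proof, deals with power bounded operators.

\section{Basic properties of linear transfers}

We use the Fenchel--Moreau theorem for the duality between $C(X)$ and the signed measures on $X$: a proper convex lower semi-continuous function on either space equals its double Legendre transform. Given a Kantorovich operator $R$ on $C(X)$, put
\[
[R](\mu,\nu):=\sup_{g\in C(X)}\{\nu(g)-\mu(Rg)\},\qquad \mu,\nu\in\PX .
\]
The next lemma is the duality of \cite{BG1,BG2} in the form that we need.

\begin{lemma}\label{dual}
Let $R$ and $R'$ be Kantorovich operators on $C(X)$. Then,
\begin{enumerate}
\item $[R]$ is the unique backward linear transfer with operator $R$.
\item $[R]\star[R']=[RR']$.
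\end{enumerate}
\end{lemma}

\begin{proof}
1) The functional $[R]$ is convex, lower semi-continuous, and at least $-\|R0\|_\infty$. For fixed $\mu$, the function $g\mapsto\mu(Rg)$ is convex and continuous. Its Legendre transform is $[R](\mu,\cdot)$ on $\PX$, and is $+\infty$ elsewhere, as one sees by testing on constants and on non-positive functions. The Fenchel--Moreau theorem gives \eqref{back} for $[R]$. It also shows that \eqref{back} determines $\T(\mu,\cdot)$, whence uniqueness.

2) The functional $[R]\star[R']$ is bounded below, convex and lower semi-continuous, because it is obtained by minimizing a function with these properties over the compact convex set $\PX$. Exchanging two suprema,
\[
\sup_\nu\{\nu(g)-([R]\star[R'])(\mu,\nu)\}=\sup_\sigma\{\sigma(R'g)-[R](\mu,\sigma)\}=\mu(RR'g),
\]
and we conclude by uniqueness.
\end{proof}

Until the end of Section 4, $\T$ is a continuous backward linear transfer. Taking $\mu=\delta_x$ in \eqref{back} gives
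\begin{equation}\label{point}
Sg(x)=\sup_{\nu\in\PX}\{\nu(g)-\T(\delta_x,\nu)\}+c .
\end{equation}
Hence all the functions $Sg$ admit the same modulus of continuity
\[
\omega(r):=\sup\{|\T(\delta_x,\nu)-\T(\delta_y,\nu)|;\ d(x,y)\le r,\ \nu\in\PX\},
\]
which is bounded and tends to $0$ with $r$, since $\T$ is continuous on a compact set. It also follows from \eqref{point} that $S$ is a Kantorovich operator on $C(X)$, so that $\T_n-nc=[S^n]$ by Lemma \ref{dual}.

\section{The Mather constant and the weak KAM operator}

Fix a minimal measure $\bar\mu$. The choice $\mu=\nu=\bar\mu$ in \eqref{back} shows that
\begin{equation}\label{lower}
\bar\mu(Sg)\ge\bar\mu(g)\qquad\text{for all }g\in C(X).
\end{equation}
We shall use the minimax theorem \cite{S} in the following form. Let $K$ and $E$ be convex subsets of topological vector spaces, with $K$ compact. If $F:K\times E\to\R$ is separately continuous, convex on $K$ and concave on $E$, then $\min_K\sup_EF=\sup_E\min_KF$.

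\begin{lemma}\label{sub}
There exists a subsolution.
\end{lemma}

\begin{proof}
Since $\T=[T]$, the minimax theorem gives
\begin{equation}\label{minimax}
c=\min_{\mu\in\PX}\ \sup_{g\in C(X)}\mu(g-Tg)=\sup_{g\in C(X)}\ \min_X\,(g-Tg).
\end{equation}
So there are $g_k\in C(X)$ with $Sg_k\le g_k+1/k$. Applying $S$, we see that $u_k:=Sg_k-\min_XSg_k$ satisfies $Su_k\le u_k+1/k$. The $u_k$ have modulus $\omega$ and minimum $0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and its limit is a subsolution.
\end{proof}

\begin{proposition}\label{env}
Define $T_\infty$ by \eqref{formula}, and let $g\in C(X)$. Then,
\begin{enumerate}
\item $T_\infty g$ is finite and continuous.
\item $T_\infty g$ is a solution, and for every $\eps>0$,
\begin{equation}\label{tail}
S^ng\le T_\infty g+\eps\qquad\text{for all large }n.
\end{equation}
\item $T_\infty$ is a weak KAM operator. It fixes every solution, and $T_\infty S=ST_\infty=T_\infty$.
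\end{enumerate}
\end{proposition}

\begin{proof}
The set $\U(g)$ is non-empty, as it contains any subsolution plus a large constant. If $S^ng\le u$ and $Su\le u$, then $S^{n+1}g\le Su\le u$. So each $u\in\U(g)$ dominates $S^ng$ for \emph{all} large $n$. By monotonicity of $S$, it follows that $\U(g)$ is stable under finite minima and under $S$. Since $Su\le u$ on $\U(g)$, we get
\begin{equation}\label{infS}
T_\infty g=\inf\{Su;\ u\in\U(g)\}.
\end{equation}

1) The functions $Su$ in \eqref{infS} have modulus $\omega$, and \eqref{lower} gives $\max_XSu\ge\bar\mu(S^{n+1}g)\ge\bar\mu(g)$ for large $n$. They are therefore uniformly bounded below, and their infimum is finite with modulus $\omega$.

2) The open sets $\{u<T_\infty g+\eps\}$, $u\in\U(g)$, cover $X$. Taking the minimum over a finite subcover, we find $u\in\U(g)$ with $u\le T_\infty g+\eps$. This proves \eqref{tail}, and also that $T_\infty g\le Su\le ST_\infty g+\eps$. On the other hand, $ST_\infty g\le T_\infty g$ by \eqref{infS} and monotonicity. Hence $ST_\infty g=T_\infty g$.

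3) We have $\U(Sg)=\U(g)$, so $T_\infty S=T_\infty$. A solution $h$ is the least element of $\U(h)$, so $T_\infty h=h$, and $T_\infty$ is idempotent by 2). For $f,g\in C(X)$, $a\in\R$ and $\lambda\in[0,1]$,
\begin{gather*}
\U(g)\subset\U(f)\ \text{ if }f\le g,\qquad \U(g+a)=\U(g)+a,\\
\lambda\,\U(f)+(1-\lambda)\,\U(g)\subset\U(\lambda f+(1-\lambda)g),
\end{gather*}
because every $S^n$ is monotone, commutes with constants, and is convex. Taking infima, $T_\infty$ has the same three properties. Finally, $TT_\infty=T_\infty-c=T_\infty T$.
\end{proof}

\section{The Peierls barrier and conjugate solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T_\infty$ from Proposition \ref{env}. By Lemma \ref{dual}, its transfer is $\T_\infty=[T_\infty]$.

1) Apply Lemma \ref{dual} to the identities $S^nT_\infty=T_\infty=T_\infty S^n$.

2) For the first inequality, use $T_\infty g$ as a test function in $[T_\infty]$. For the second, fix $g$ and $\eps>0$. By \eqref{tail}, for all large $n$,
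\[
\nu(g)-\mu(T_\infty g)-\eps\le\nu(g)-\mu(S^ng)\le\T_n(\mu,\nu)-nc .
\]
Let $n\to\infty$, then $\eps\to0$, and take the supremum over $g$.

3) By 2), $\T_\infty(\mu,\mu)\ge0$ for every $\mu$. If $\mu$ is minimal, then $\T_n(\mu,\mu)\le n\T(\mu,\mu)=nc$, so 2) gives $\mu\in\A$, and hence $(\mu,\mu)\in\D$. Conversely, if $(\mu,\mu)\in\D$, then $\T(\mu,\mu)=c-\T_\infty(\mu,\mu)\le c$, and $\mu$ is minimal.

4) Put $S^+:=T^+-c$. The reversed transfer $(\mu,\nu)\mapsto\T(\nu,\mu)$ is continuous and backward, with Mather constant $c$ and normalized operator $f\mapsto-S^+(-f)$. Apply Proposition \ref{env} and Lemma \ref{dual} to it, and change signs. We find that
\[
T_\infty^+f:=\sup\{v\in C(X);\ v\le S^+v\ \text{ and }\ v\le(S^+)^nf\ \text{ for some }n\ge0\}
\]
is continuous, is fixed by $S^+$, and defines the operator of the forward linear transfer $\sup_f\{\nu(T_\infty^+f)-\mu(f)\}$. We show that this transfer is $\T_\infty$.

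For $f,g\in C(X)$ we have
\begin{equation}\label{adj}
Sg\le f\iff g\le S^+f,
\end{equation}
since by \eqref{back} and \eqref{forw} each side says that $\nu(g)-\mu(f)\le\T(\mu,\nu)-c$ for all $\mu,\nu$. We claim that likewise
\begin{equation}\label{adjinf}
T_\infty^-g\le f\iff g\le T_\infty^+f .
\end{equation}
Suppose that $h:=T_\infty^-g\le f$. Given $\eps>0$, choose $n$ with $S^ng\le h+\eps$, and let $v:=(S^+)^nh$. By \eqref{adj}, $g\le v+\eps$ and $h\le S^+h$. Applying $(S^+)^n$ to $h\le S^+h$ and to $h\le f$ gives $v\le S^+v$ and $v\le(S^+)^nf$. Thus $g-\eps\le v\le T_\infty^+f$, which proves one implication. The other is the same statement for the reversed transfer and the pair $(-f,-g)$. Consequently,
\[
\T_\infty(\mu,\nu)=\sup\{\nu(g)-\mu(f);\ T_\infty^-g\le f\}=\sup_f\{\nu(T_\infty^+f)-\mu(f)\},
\]
so $\T_\infty$ is a forward linear transfer with operator $T_\infty^+$.

Now let $\psi_0$ be any solution, for instance $T_\infty^-0$, and set $\psi_1:=T_\infty^+\psi_0$. Then $S\psi_0=\psi_0$ and $S^+\psi_1=\psi_1$. By \eqref{adjinf}, the identity $T_\infty^-\psi_0=\psi_0$ gives $\psi_0\le\psi_1$, and the definition of $\psi_1$ gives $T_\infty^-\psi_1\le\psi_0$. Hence
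\[
\psi_0=T_\infty^-\psi_0\le T_\infty^-\psi_1\le\psi_0 ,
\]
that is, $\psi_0=T_\infty^-\psi_1$. Finally, for $\mu\in\A$,
\[
0\le\mu(\psi_1)-\mu(\psi_0)=\mu(\psi_1)-\mu(T_\infty^-\psi_1)\le\T_\infty(\mu,\mu)=0 .\qedhere
\]
\end{proof}

\begin{remark}
The operator \eqref{formula} coincides with the one constructed in \cite{BG}, whose value at $g$ is the least solution above $\bar g=\limsup_nS^ng$. Indeed, $T_\infty g\ge\bar g$ by \eqref{tail}. If $h\ge\bar g$ is a solution, then $h+\eps\in\U(g)$ by equicontinuity of $(S^ng)_n$, so $h\ge T_\infty g$.
\end{remark}

\section{Power bounded Kantorovich operators}

In \cite{BG}, an operator $T$ is called {\bf power bounded} when $\limsup_n\sup_XS^ng<+\infty$ for all bounded above upper semi-continuous $g$. Two existence theorems are proved there under this hypothesis, without continuity of $\T$. We now recover both.

For $f\in C(X)$ and $r\ge0$, let $\omega_f(r):=\sup\{|f(x)-f(y)|;\ d(x,y)\le r\}$. In the first theorem, from \cite[Section 5]{BG}, power boundedness need not be assumed.

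\begin{theorem}
Let $T$ be a Kantorovich operator on $C(X)$ such that $\omega_{Tf}\le\omega_f$ for all $f\in C(X)$. Then \eqref{formula} defines a weak KAM operator $T_\infty:C(X)\to C(X)$ for $T$.
\end{theorem}

\begin{proof}
The hypothesis forces $T0$ to be a constant $-k$. Formula \eqref{minimax} holds for any Kantorovich operator on $C(X)$. The choice $g=0$ in it gives $c\ge k$. At a minimum point of any $g$ we have $g-Tg\le k$, so $c=k$. Thus $S0=0$, which replaces Lemma \ref{sub}.

In Proposition \ref{env}, only item 1 needs a new argument. For $u\in\U(g)$, let $u'$ be the supremum of all $v\le u$ with $\omega_v\le\omega_g$. Then $u'\le u$ and $\omega_{u'}\le\omega_g$. Both $Su'$ and $S^ng$, for large $n$, are among these functions $v$. Hence $u'\in\U(g)$ and $u'\ge S^ng\ge\min_Xg$. So $T_\infty g=\inf_uu'$ is finite and has modulus $\omega_g$.
\end{proof}

For the second theorem, from \cite[Section 3]{BG}, let $\T$ be any backward linear transfer with finite Mather constant. As in \cite{BG}, formula \eqref{point} defines $Sg$ for every bounded above Borel function $g:X\to\R\cup\{-\infty\}$, and $USC_\sigma(X)$ consists of the increasing limits of upper semi-continuous functions.

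\begin{theorem}
If $T$ is power bounded, then there is a bounded above $h\in USC_\sigma(X)$ such that $Th+c=h$ and $\bar\mu(h)>-\infty$ for every minimal measure $\bar\mu$.
\end{theorem}

\begin{proof}
When $g$ is upper semi-continuous, so is $(x,\nu)\mapsto\nu(g)-\T(\delta_x,\nu)$. Since $\PX$ is compact, $S$ preserves upper semi-continuity and commutes with decreasing limits of upper semi-continuous functions. In particular, \eqref{lower} extends to such functions. Since $\T$ is bounded below and $T$ is power bounded, $K:=\sup_{m\ge0}\sup_XS^m0$ is finite.

Put $v_0:=0$ and $v_{n+1}:=\min(0,Sv_n)$. This sequence decreases to an upper semi-continuous function $v=\min(0,Sv)$. For every upper semi-continuous $g\le0$,
\begin{equation}\label{obst}
S^mg-K\le v_n\qquad\text{whenever }m\ge n.
\end{equation}
Indeed, the left side is always non-positive, so \eqref{obst} follows by induction on $n$ upon applying $S$. Taking $g=0$ and using \eqref{lower}, we get $\bar\mu(v_n)\ge-K$ for all $n$, and hence $\bar\mu(v)\ge-K$.

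As $v\le Sv$, the sequence $S^mv$ increases to some $h\in USC_\sigma(X)$, and \eqref{obst} with $g=v$ gives $v\le h\le v+K$. Therefore $\nu(h)=\sup_m\nu(S^mv)$ for every $\nu\in\PX$: both sides are $-\infty$ if $\nu(v)=-\infty$, and monotone convergence applies otherwise. Exchanging suprema in \eqref{point}, we conclude that $Sh=\sup_mS^{m+1}v=h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} A. Adj\'e, S. Gaubert and E. Goubault, \emph{Computing the smallest fixed point of order-preserving nonexpansive mappings arising in positive stochastic games and static analysis of programs}, arXiv:0806.1160.

\bibitem{AG} M. Akian and S. Gaubert, \emph{Spectral theorem for convex monotone homogeneous maps, and ergodic control}, Nonlinear Anal. 52 (2003), 637--679.

\bibitem{BB1} P. Bernard and B. Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. 9 (2007), 85--121.

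\bibitem{BB2} P. Bernard and B. Buffoni, \emph{Weak KAM pairs and Monge--Kantorovich duality}, Adv. Stud. Pure Math. 47-2 (2007), 397--420.

\bibitem{BG1} M. Bowles and N. Ghoussoub, \emph{A theory of transfers: duality and convolution}, arXiv:1804.08563.

\bibitem{BG2} M. Bowles and N. Ghoussoub, \emph{Mather measures and ergodic properties of Kantorovich operators associated to general mass transfers}, arXiv:1905.05793.

\bibitem{BG} M. Bowles and N. Ghoussoub, \emph{Ergodic properties of Kantorovich operators}, arXiv:2401.00322.

\bibitem{F} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, preliminary version no.~10, 2008.

\bibitem{G} N. Ghoussoub, \emph{A general Aubry--Mather theory}, arXiv:2608.06344.

\bibitem{S} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Ta} A. Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math. 5 (1955), 285--309.

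\bibitem{Z} M. Zavidovique, \emph{Discrete and continuous weak KAM theory: an introduction through examples and its applications to twist maps}, arXiv:2308.06356.

\end{thebibliography}
\end{document}
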